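# Homoclinic snaking in every dimension and at every coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that fully localized patterns of bistable lattice equations, including the cubic–quintic Ginzburg–Landau lattice, snake forever. The result holds on $\mathbb Z^n$ for every $n$, on the hexagonal lattice, and for every coupling strength. A curve of growing patches passes through infinitely many folds, and we identify the exact parameter interval that it sweeps out. In dimension at least two, the right edge of this interval changes character with the coupling. It exceeds the Maxwell point at weak coupling and equals it at strong coupling. The latter fact follows from a KAM-type theorem: at strong coupling, fronts in badly approximable directions are not pinned.

## 1. Introduction

Let $\Lambda\subset\mathbb R^n$ be $\mathbb Z^n$, or the hexagonal (triangular) lattice with unit spacing and $n=2$. Let $\mathcal N$ be the set of nearest-neighbour vectors, and put $\Delta u(x)=\sum_{e\in\mathcal N}(u(x+e)-u(x))$. For $d>0$ we study

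$$d\Delta u+f(u,\mu)=0,\qquad f(u,\mu)=u\,(q(u)-\mu). \tag{1}$$

Here $q$ is a real polynomial with $q(0)=0$, $q(1)=1$, $q'>0$ on $(0,1)$ and $q'<0$ on $(1,\infty)$. The main example is $f=-\mu u+2u^3-u^5$.

For $\mu\in[0,1]$, let $U_-(\mu)\le1\le U_+(\mu)$ be the nonnegative solutions of $q=\mu$, and put $b=U_+(0)$. The function $F(\mu)=\int_0^{U_+(\mu)}f(s,\mu)\,ds$ is strictly decreasing. Its zero $\mu_M\in(0,1)$ is the *Maxwell point*, which is $3/4$ in the main example. A *localized state* is a positive solution of (1), with $\mu>0$, that tends to zero at infinity.

### Previous results

A branch of localized states *snakes* if the pattern grows without bound while the parameter oscillates through infinitely many folds.

In one dimension, spatial dynamics reduces snaking to a hypothesis on fronts [1]. Bramburger and Sandstede [5] developed the lattice version of this theory and proved snaking for the main example on $\mathbb Z$ when $d$ is small. Their computations indicated snaking for all $d$. Van den Berg, Duchesne and Lessard [3] gave computer-assisted proofs for the one-dimensional Swift–Hohenberg and Gray–Scott equations. Qian [17] gave one for a crack that advances by translation through a lattice.

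For fully localized planar patches, spatial dynamics is unavailable and the computed diagrams are irregular [12, 13, 18]. Explaining them is a central open problem [4, 5]. The strongest rigorous results we know concern bounded parts of a branch:

- Bramburger and Sandstede [6] constructed pieces of the branch on $\mathbb Z^2$, for patches of size at most $N$ and $d<d_*(N)$. Neighbourhoods of an exceptional set of folds are omitted.
- Xie, Wu and Xie [20] followed Swift–Hohenberg hexagon patches through two folds, with computer assistance.

The dependence of front pinning on direction is studied rigorously in [10], and by formal exponential asymptotics in [8].

### New results

For a unit vector $\nu$, put $\Delta_\nu h(s)=\sum_{e}(h(s+\nu\cdot e)-h(s))$. A *standing front* in direction $\nu$ is a nonincreasing function $h$, possibly discontinuous, such that

$$d\Delta_\nu h+f(h,\mu)=0\ \text{ on }\mathbb R,\qquad h(-\infty)=U_+(\mu),\quad h(+\infty)=0. \tag{2}$$

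The *pinning set* $P_\nu$ consists of those $\mu\in(0,1)$ for which such a front exists. Define

$$\alpha=\inf\bigcup_\nu P_\nu,\qquad \beta=\sup\{\mu:\text{(1) has a localized state}\}.$$

We place the origin either at a lattice site (*on-site*) or at the centre of a unit cube or triangle (*off-site*).

**Theorem 1 (snaking).** For every $d>0$ we have $0<\alpha<\mu_M\le\beta$. For either choice of origin there is an injective continuous curve
$$\mathbb R\ni t\mapsto(\mu(t),u_t)\in(0,1)\times\ell^\infty(\Lambda)$$
of localized states, invariant under the lattice symmetries that fix the origin, with the following properties.

- **(a)** As $t\to-\infty$, $\mu(t)\to0$. If $n\le2$, also $\|u_t\|_\infty\to0$.
- **(b)** As $t\to+\infty$, $u_t(x)-U_+(\mu(t))\to0$ for every $x$.
- **(c)** $\liminf_{t\to+\infty}\mu(t)=\alpha$ and $\limsup_{t\to+\infty}\mu(t)=\beta$.
- **(d)** Let $\alpha<\mu_1<\mu_2<\beta$ and $R(t)=\max\{|x|:u_t(x)\ge\frac12\}$. There is $c>0$ such that, for large $t$, the parameter traverses $[\mu_1,\mu_2]$ at least $cR(t)$ times during $[0,t]$.

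Moreover, (c) holds for every continuous path of localized states that satisfies (b), symmetric or not.

In particular, the curve has infinitely many *folds*, meaning local extrema of $\mu(t)$. At each fold the linearization of (1) is singular, by injectivity and the implicit function theorem.

**Theorem 2 (the snaking interval).**

- **(a)** $[\mu_M,\beta)\subset P_\nu$ for every $\nu$.
- **(b)** If $n=1$, then for every $d$ the interval $[\alpha,\beta]$ is the closure of the pinning set, and $\beta>\mu_M$.
- **(c)** As $d\to0$, $\alpha\to0$ and $\beta\to1$.
- **(d)** If $n\ge2$ and $d$ is sufficiently large, then $\beta=\mu_M$, and no localized state has $\mu\ge\mu_M$.

Thus the most strongly pinned direction determines the left edge, while a single unpinned direction forces the right edge down to $\mu_M$.

Call $\nu$ *badly approximable* if there are $e',e''\in\mathcal N$ with $\nu\cdot e'>0$ such that $\vartheta=(\nu\cdot e'')/(\nu\cdot e')$ lies in $(0,1)$ and $\inf_{j\ge1}j\operatorname{dist}(j\vartheta,\mathbb Z)>0$. Such directions are dense when $n\ge2$.

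**Theorem 3 (unpinned directions).** If $\nu$ is badly approximable and $d\ge d_0(\nu)$, there is a $C^2$ standing front in direction $\nu$ at $\mu_M$, and $P_\nu=\{\mu_M\}$.

We do not claim that the curve is unique or that its folds are nondegenerate. The proofs use the maximum principle, so they do not cover the Swift–Hohenberg equation.

The idea behind Theorem 1 is as follows. A growing patch must cross translates of a planar supersolution, which it can do only when $\mu$ is small. It must also engulf translates of a finitely supported subsolution, which it can do only when $\mu$ is large. Section 2 constructs these barriers. Section 3 shows that the two parameter ranges are separated for every $d$. Section 4 constructs the curve, Section 5 proves that it snakes, and Section 6 treats strong coupling.

## 2. Barriers

A subsolution at $\mu$ satisfies $d\Delta u+f(u,\mu)\ge0$, and a supersolution satisfies the reverse inequality. We use the same terms for the equation in (2). Write $B_N=\{x\in\Lambda:|x|\le N\}$, and let $\chi_N$ be its indicator function.

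A *bump* is a nonzero, nonnegative subsolution that tends to zero at infinity. Evaluating at a maximum point that has a lower neighbour shows that a bump at $\mu>0$ satisfies
$$\mu<1,\qquad U_-(\mu)<\max u<U_+(\mu).$$
Let $\beta^*$ be the supremum of the parameters that admit a bump. Clearly $\beta\le\beta^*$. Section 5 proves equality.

If $0<\mu<\mu'$, then for all sufficiently small $\delta>0$,

$$f(y+\delta,\mu')<f(y,\mu)\qquad(0\le y\le b). \tag{3}$$

Indeed, $f(y+\delta,\mu')=f(y+\delta,\mu)-(\mu'-\mu)(y+\delta)$. Near $y=0$ the function $f(\cdot,\mu)$ decreases, and elsewhere the last term dominates.

Inequality (3) gives two kinds of barrier:

- If $u$ is a bump at $\mu'$, then $(u-\delta)_+$ is a finitely supported bump at $\mu$. Hence such bumps exist for all $\mu\in(0,\beta^*)$.
- If $h$ is a standing front at $\mu$, then $h(\nu\cdot x-s)+\delta$ is a supersolution at $\mu'$, for every $s$.

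**Lemma 1.** $\beta^*\ge\mu_M$.

*Proof.* For $0<\mu<\mu_M$, minimize
$$E(u)=\frac d2\sum_{\text{edges }xy}(u(x)-u(y))^2-\sum_x\int_0^{u(x)}f(s,\mu)\,ds$$
over $0\le u\le U_+(\mu)\chi_N$. For large $N$ the minimizer is nonzero, because $E(U_+\chi_N)\le CN^{n-1}-F(\mu)|B_N|<0$. Downward variations show that it is a subsolution where it is positive. At its zeros the inequality is automatic. ∎

The next lemma is a form of Serrin's sweeping principle.

**Lemma 2.** Let $(\mu(t),u_t)$, $t\in I$, be a continuous path of localized states.

- (i) Let $\bar u$ be a supersolution at $\mu_1$ with $\inf\bar u>0$, and suppose $\mu(t)>\mu_1$ on $I$. Then $u_t\le\bar u$ holds for all $t\in I$ or for none.
- (ii) Let $\underline u$ be a finitely supported bump at $\mu_2$, and suppose $\mu(t)<\mu_2$ on $I$. Then $u_t\ge\underline u$ holds for all $t\in I$ or for none.

*Proof.* Both conditions are closed in $t$. If $u_t\le\bar u$ with equality at a site, then at that site
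$$0=d\Delta u_t+f(u_t,\mu(t))<d\Delta\bar u+f(\bar u,\mu_1)\le0,$$
which is impossible. Since $u_t$ decays, $\inf(\bar u-u_t)>0$, so the condition in (i) is open. In (ii), the same argument excludes contact on the finite support of $\underline u$. ∎

**Lemma 3.** Let $0<\mu<\beta^*$. Suppose the equation in (2) has a nonincreasing supersolution $\bar h:\mathbb R\to[0,b]$ with $\bar h(-\infty)\ge U_+(\mu)$ and $\bar h(+\infty)<U_-(\mu)$. Then $\mu\in P_\nu$. In particular, $\mu_0\in P_\nu$ implies $[\mu_0,\beta^*)\subset P_\nu$.

*Proof.* Take a finitely supported bump $\underline u$ at $\mu$. Then $\underline h(s)=\max\{\underline u(x):\nu\cdot x\ge s\}$ is a nonincreasing subsolution. It vanishes for large $s$, and $U_-<\underline h(-\infty)<U_+$. After a translation, $\underline h\le\bar h$.

For small $\tau>0$, the map $h\mapsto h+\tau(d\Delta_\nu h+f(h,\mu))$ preserves order and monotonicity on functions with values in $[0,b]$. Its iterates from $\underline h$ increase to a nonincreasing solution between $\underline h$ and $\bar h$. The limits of this solution at $\mp\infty$ are zeros of $f$, so they are $U_+$ and $0$. ∎

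**Lemma 4.** Let $u_k\ge0$ be decaying solutions at parameters $\mu_k\ge0$. Suppose $\mu_k\to\mu<1$ and $u_k\to U_+(\mu)$ pointwise. Then $\mu>0$. If also $\mu<\beta^*$, then $\mu\in P_\nu$ for some $\nu$.

*Proof.* The maximum principle gives $u_k\le U_+(\mu_k)$. Let $x_k$ be a site closest to the origin with $u_k(x_k)\le1$. Then $|x_k|\to\infty$. Along a subsequence, $x_k/|x_k|\to\nu$ and $u_k(x_k+\cdot)\to v$. The limit solves (1), with $v(0)\le1$ and $v(z)\ge1$ whenever $\nu\cdot z<0$.

Put $\bar h(s)=\inf\{v(z):\nu\cdot z\le s\}$. Evaluating (1) along a minimizing sequence shows that $\bar h$ is a supersolution. Its limit at $-\infty$ lies in $[1,U_+]$ and satisfies $f\le0$, so it equals $U_+$. Also $\bar h(0)\le1<U_+$.

Suppose $\bar h(+\infty)\ge U_-(\mu)$. Then $f(\bar h,\mu)\ge0$, so $\Delta_\nu\bar h\le0$. In the sense of distributions,

$$\Delta_\nu h=(k*h)'',\qquad k(s)=\tfrac12\sum_e(|\nu\cdot e|-|s|)_+. \tag{4}$$

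Thus $k*\bar h$ is bounded and concave, hence constant. This contradicts $\bar h(+\infty)<\bar h(-\infty)$. Therefore $0\le\bar h(+\infty)<U_-(\mu)$, which gives $\mu>0$. Lemma 3 gives the last assertion. ∎

## 3. Pinning at every coupling

We use Mallet-Paret's existence theorem [15, Theorem 2.1]. For every $\nu$ and $\mu\in(0,1)$, there are $c\in\mathbb R$ and a nonincreasing $h$, with the limits in (2), such that
$$-ch'=d\Delta_\nu h+f(h,\mu).$$
If $c=0$, this is a standing front. If $c\ne0$, then $h\in C^1$. In that case, multiplying by $h'$ and using $\int h'\Delta_\nu h=0$ gives

$$c\int (h')^2=F(\mu). \tag{5}$$

In particular, $\mu_M\in P_\nu$ for every $\nu$.

Let $\nu_0$ be a coordinate direction in $\mathbb Z^n$, or a normal to an edge of the hexagonal lattice. After rescaling $s$, the expression $d\Delta_{\nu_0}h$ becomes $d'(h(s+1)-2h(s)+h(s-1))$, where $d'=d$ or $2d$ respectively.

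**Proposition 5.** For every $d>0$, the set $P_{\nu_0}$ contains a neighbourhood of $\mu_M$. In particular, $\alpha<\mu_M$.

*Proof.* Otherwise there are $\mu_k\to\mu_M$ with waves $(c_k,h_k)$ and $c_k\ne0$.

*Step 1: there is a continuum of standing fronts.* By the wave equation, the functions $g_k=c_kh_k'$ are uniformly bounded and vanish at $\pm\infty$. The functions $c_kg_k'=-d\Delta_{\nu_0}g_k-f_u(h_k,\mu_k)g_k$ are therefore uniformly bounded too. By (5),
$$\|g_k\|_\infty^3\le3\int g_k^2|g_k'|\le C|c_k|\int(h_k')^2=C|F(\mu_k)|\to0.$$

Write $f=f(\cdot,\mu_M)$, and fix $a\in(U_-(\mu_M),U_+(\mu_M))$. Translate so that $h_k(0)=a$, and pass to a limit at the integers. We obtain a nonincreasing solution of

$$d'(u_{j+1}-2u_j+u_{j-1})+f(u_j)=0 \tag{6}$$

with $u_0=a$. Its left limit is $U_+$. If its right limit were $U_-$, it would be bounded, concave and nonconstant, which is impossible. So its right limit is $0$.

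*Step 2: no such continuum exists.* This is essentially Ushiki's theorem [19]. We give a proof in the spirit of [2].

The map $T(x,y)=(y,\,2y-x-f(y)/d')$ is a polynomial automorphism of $\mathbb C^2$, with saddle fixed points $\mathbf p=(U_+,U_+)$ and $\mathbf 0$. Let $\phi,\psi:\mathbb C\to\mathbb C^2$ be the Poincaré parametrizations of $W^u(\mathbf p)$ and $W^s(\mathbf 0)$, with $\psi(0)=\mathbf 0$. They are injective holomorphic immersions.

By Step 1, the closed set $\{(z,w):\phi(z)=\psi(w)\}$ is uncountable. Hence the set $\Gamma$ of its non-isolated points is closed and nonempty. By the identity theorem, the two immersed curves coincide locally at each point of $\Gamma$. Thus $\Gamma$ is the graph of a holomorphic function $w$ on a nonempty open set $\Omega\subset\mathbb C$.

The function $w$ has no zero, since $\mathbf 0\notin W^u(\mathbf p)$. As $\Gamma$ is closed, $|w|\to\infty$ at every finite boundary point of $\Omega$. So $1/w$, extended by zero, is continuous on $\mathbb C$ and holomorphic off its zero set. By Radó's theorem it is entire. Hence $\Omega$ is dense.

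Every point of $\phi(\Omega)$ generates a bounded complex solution of (6). Such solutions obey a common bound, because $|f(u_j)|\le4d'\sup_i|u_i|$ and $\deg f\ge2$. Thus $\phi$ is bounded, contradicting Liouville's theorem. ∎

## 4. A curve of growing patches

### 4.1 The reflection cone

We encode the method of moving planes in a cone. Let $\mathcal R\supset\mathcal N$ be the following root system:

- for $\mathbb Z^n$, the vectors $\pm e_i$ and $\pm e_i\pm e_j$ with $i\ne j$;
- for the on-site hexagonal case, the twelve lattice vectors of length $1$ or $\sqrt3$;
- for the off-site hexagonal case, $\mathcal N$ itself.

In each case $\mathcal R$ is irreducible and generates the translations of $\Lambda$. Also $2x\cdot r/|r|^2\in\mathbb Z$ for all $x\in\Lambda$ and $r\in\mathcal R$. The Weyl group $G$ is the group of lattice symmetries that fix the origin.

For $r\in\mathcal R$ and an integer $m\ge0$, put
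$$\Pi_{r,m}=\{x\in\Lambda:2x\cdot r<m|r|^2\},\qquad \sigma_{r,m}x=x-\Big(\frac{2x\cdot r}{|r|^2}-m\Big)r.$$
Each reflection $\sigma_{r,m}$ preserves $\Lambda$. Define
$$K=\{u\ge0:\ u\ge u\circ\sigma_{r,m}\text{ on }\Pi_{r,m}\text{ for all }r\in\mathcal R,\ m\ge0\}.$$
Elements of $K$ are $G$-invariant and satisfy

$$u(x)\ge u(x+r)\quad\text{whenever }r\in\mathcal R,\ |x+r|\ge|x|. \tag{7}$$

In particular, they attain their maximum at a fixed site $x_0$ nearest the origin.

Suppose $x\in\Pi=\Pi_{r,m}$ has a neighbour $y$ strictly beyond the mirror. Then $|x-\sigma y|<|x-y|=1$, so $y=\sigma x$. Consequently, for any $u$ and $w=u-u\circ\sigma$,

$$w(y)=0\ \text{ or }\ y=\sigma x,\ w(y)=-w(x),\qquad\text{for every neighbour }y\notin\Pi\text{ of }x\in\Pi. \tag{8}$$

It follows that $u\mapsto u+\sum_eu(\cdot+e)$ preserves $K$. The convex cone $K$ is also preserved by multiplication by $\chi_N$, and by composition with nonnegative nondecreasing functions.

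**Lemma 6.** There is $\kappa>0$ such that, for $u\in K$, $x,y\in\Lambda$ and $\lambda\in[0,1]$,
$$|y-(1-\lambda)x|\le\kappa\lambda|x|\quad\Longrightarrow\quad u(y)\ge u(x).$$
In particular, $u(y)\ge u(x)$ if $|y|\le\kappa|x|$, and $u$ tends to $\inf u$ at infinity.

*Proof.* We use the standard descent for weights [11, §13.4]. By $G$-invariance we may assume that $x$ lies in the closed fundamental chamber. We may assume the same of $y$, since reflecting $y$ into that chamber does not increase its distance from $(1-\lambda)x$.

By irreducibility, the unit vectors in the chamber have coordinates bounded below by a positive constant in the basis of simple roots $r_i$. So for small $\kappa$ we have $x-y=\sum k_ir_i$ with integers $k_i\ge0$.

If $x\ne y$, there is an $i$ with $k_i>0$ and $(x-y)\cdot r_i>0$. Then $x\cdot r_i>0$, so $|x-r_i|\le|x|$ by integrality. By (7), $u(x-r_i)\ge u(x)$. This step uses only that $y$ lies in the chamber, so we can repeat it until we reach $y$. ∎

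Call $(\mu,u)$ *admissible* if $u\in K$ tends to zero at infinity and satisfies (1) wherever it is positive.

**Lemma 7.** Let $(\mu_k,u_k)$ be admissible, with $\mu_k\to\mu\in(0,1)$, and let $y_k\in\Lambda$. Then $u_k(y_k+\cdot)$ cannot converge pointwise to $U_-(\mu)$.

*Proof.* Suppose it does. Choose an integer $R$ so large that the principal Dirichlet eigenvalue $\lambda$ of $-\Delta$ on a lattice ball of radius $R$ satisfies $d\lambda<f_u(U_-(\mu),\mu)$. Take $k$ large and $e\in\mathcal N$ with $y_k\cdot e\ge0$. Let $D$ be the lattice ball of radius $R$ about $y_k+(R+1)e$, so that $x\cdot e\ge1$ on $D$.

By (7), $w=u_k-u_k(\cdot+e)$ is nonnegative on $\{x\cdot e\ge0\}$. If $w(x)=0$ for some $x\in D$, then (1) gives $\Delta w(x)=0$, and hence $w(x+e)=0$. Repeating this makes $u_k$ a positive constant along a ray, which is impossible. So $w>0$ on $D$.

On $D$ we have $d\Delta w+Vw=0$, where the difference quotient $V$ of $f$ exceeds $d\lambda$. Testing with the principal eigenfunction $\varphi\ge0$ of $D$ gives $0\ge\sum_D(V-d\lambda)\varphi w>0$, a contradiction. ∎

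Let $S$ be the set of localized states $(\mu,u)$ with $u\in K$. By Lemma 6, pointwise and uniform convergence agree on $S$. The next lemma says that the interfaces of these states have bounded width.

**Lemma 8.** Given $\delta,\gamma,R_0>0$, there is $L$ with the following property. If $(\mu,u)\in S$, $|x|\ge L$ and $u(x)\ge\delta$, then $u\ge U_+(\mu)-\gamma$ on a ball of radius $R_0$ centred at a site within distance $L$ of $x$.

*Proof.* Take counterexamples $(\mu_k,u_k,x_k)$ for $L=k$. Along a subsequence, $\mu_k\to\mu\in[0,1]$, $x_k/|x_k|\to\xi$ and $u_k(x_k+\cdot)\to v$. Lemma 6 gives $v(y)\ge v(z)$ whenever $|y-z+l\xi|<\kappa l$ for some $l>0$.

Let $y_l$ be a lattice vector nearest to $-l\xi$. Then $v(y_l+\cdot)\to\sup v$ pointwise as $l\to\infty$. So $\sup v\ge\delta$ is a zero of $f(\cdot,\mu)$. By Lemma 7, applied to a diagonal sequence, this zero is $U_+(\mu)$. (For $\mu\in\{0,1\}$ it is the only positive zero.) For a fixed large $l$ and all large $k$, the ball about $x_k+y_l$ now gives a contradiction. ∎

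### 4.2 Local structure

**Lemma 9.** The set $S$ is locally path connected.

*Proof.* Consider (1) on the Banach space of $G$-invariant functions that tend to zero. The equation is real analytic. For $\mu>0$, its linearization is the invertible operator $d\Delta-\mu$ plus a compact operator. By Lyapunov–Schmidt reduction, its zero set is locally homeomorphic to a real analytic subset of a Euclidean space. Such sets are locally path connected [14]. It remains to show that $S$ is open in this zero set.

Fix $(\mu_0,u_0)\in S$. Choose $\theta>0$ such that $f_u(s,\mu)<0$ for $|s|\le\theta$ and $\mu$ near $\mu_0$. Let $D$ be the finite set $\{u_0\ge\theta/2\}$. Let $(\mu,u)$ be a nearby zero, with $\|u-u_0\|_\infty<\theta/2$. Then $u>0$ on $D$, and (1) excludes a negative minimum outside $D$. So $u\ge0$, and the strong maximum principle gives $u>0$.

For $m\ge1$, the function $w_0=u_0-u_0\circ\sigma_{r,m}$ is strictly positive on $\Pi_{r,m}$. Otherwise (1) and (8) would propagate a zero through this connected set. Then $u_0$ would be invariant under both $\sigma_{r,m}$ and $\sigma_{r,0}$, and hence periodic, contrary to its decay.

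For fixed $x$, we have $w_0(x)\to u_0(x)>0$ as $m\to\infty$. Thus $w_0$ has a positive lower bound on $D\cap\Pi_{r,m}$, uniformly in $r$ and $m\ge1$. If $u$ is close enough to $u_0$, then $w=u-u\circ\sigma_{r,m}$ is positive on all these sets.

Suppose $w$ has a negative minimum over $\Pi_{r,m}$ at $x$. Then $x\notin D$, so
$$0<u(x)<u(\sigma x)\le u_0(x)+\theta/2\le\theta.$$
Equation (1) gives $\Delta w(x)<0$, whereas minimality and (8) give $\Delta w(x)\ge0$. Hence $w\ge0$ on $\Pi_{r,m}$, and $u\in K$. ∎

### 4.3 Global structure

Give $\mathbb R\times[0,b]^\Lambda$ a metric that induces the product topology. Put
$$Z_0=\{(0,u):u\in K\text{ is a decaying solution of (1) at }\mu=0\},$$
$$Z_\infty=\{(\mu,U_+(\mu)):0\le\mu\le1\},\qquad Z=Z_0\cup S\cup Z_\infty.$$
If $n\le2$, then $Z_0=\{(0,0)\}$, because nonnegative superharmonic functions on a recurrent lattice are constant.

**Lemma 10.** The sets $Z$, $Z_0$ and $Z_\infty$ are compact. Moreover, $Z$ contains a compact connected set that meets both $Z_0$ and $Z_\infty$.

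*Proof.* Let $(\mu,u)$ be a solution of (1) that is a pointwise limit of admissible pairs and satisfies $0\le\mu\le q(u(x_0))$. We claim that $(\mu,u)\in Z$. By Lemma 6, $u$ tends at infinity to $\inf u$, which is therefore a zero of $f(\cdot,\mu)$. By Lemma 7 and a diagonal argument, this zero is $0$ or $U_+(\mu)$.

- In the first case $(\mu,u)\in Z_0\cup S$, because $\mu>0$ forces $u(x_0)>0$.
- In the second case $u\equiv U_+(\mu)$, because $u(x_0)\le U_+(\mu)$.

This proves the claim and shows that $Z$ is compact. The set $Z_\infty$ is clearly compact, and $Z_0$ is closed by Lemma 4.

Now consider the finite-dimensional compact convex set
$$X_N=\{v\in K:\ v=0\text{ outside }B_N,\ v(x_0)=1\}.$$
Fix a large constant $M$. For $a\in[0,b]$, let $T_av$ be the function
$$\chi_N\,\big(d\Delta v+q(av)v+Mv\big)$$
divided by its value at $x_0$. The invariance properties of $K$ show that $T_a$ maps $X_N$ into itself, continuously in $(a,v)$. By Browder's theorem [7], the fixed points $(a,v)$ of such a family contain a compact connected set that projects onto $[0,b]$.

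At a fixed point, $d\Delta v+q(av)v=\mu v$ on $B_N$, where $\mu=q(a)+d\Delta v(x_0)\le q(a)$. Since $q(av)\ge0$, testing with the principal Dirichlet eigenfunction of $B_N$ gives $\mu\ge-d\lambda_N$, where the eigenvalue $\lambda_N$ tends to zero. The pairs $(\mu,av)$ thus form a compact connected set $\mathcal C_N$ of admissible pairs.

A subsequence of the $\mathcal C_N$ converges in the Hausdorff metric to a compact connected set $\mathcal C$. By the claim, $\mathcal C\subset Z$. Taking $a=0$ shows that $(0,0)\in\mathcal C$. Taking $a=b$ gives a point $(0,u)\in\mathcal C$ with $u(x_0)=b$, and then $u\equiv b$ by the strong maximum principle. ∎

**Proposition 11.** There is an injective continuous curve in $S$ that satisfies Theorem 1(a) and (b).

*Proof.* Define the continuous function
$$\Phi=\log\frac{\operatorname{dist}(\cdot,Z_0)}{\operatorname{dist}(\cdot,Z_\infty)}:Z\to[-\infty,\infty].$$
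It is finite exactly on $S$. By Lemma 9, for each $j\in\mathbb Z$ we can cover the compact set $\Phi^{-1}([j,j+1])$ by finitely many path-connected open subsets of $\Phi^{-1}((j-1,j+2))$. Call these the sets of level $j$. Their intersection graph is locally finite, and adjacent sets have levels that differ by at most two.

For each $J\ge1$, the graph contains a path from a level $\le-J$ to a level $\ge J$. Otherwise, let $O_1$ be the union of $\{\Phi<-J-2\}$ with all sets reachable from levels $\le-J$. Let $O_2$ be the union of $\{\Phi>J+2\}$ with all the other sets. These disjoint open sets would cover $Z$ and separate $Z_0$ from $Z_\infty$, contrary to Lemma 10.

Each such path meets the finitely many sets of level $-1$, $0$ or $1$. So one component of the graph has levels that are unbounded in both directions. Deleting those finitely many sets from it leaves finitely many components. One is infinite with positive levels, and one is infinite with negative levels. König's lemma gives a ray in each.

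Joining the rays and concatenating paths gives a continuous path $\mathbb R\to S$ with $\Phi\to\pm\infty$ as $t\to\pm\infty$. Collapse $Z_0$ and $Z_\infty$ to two points. The quotient is Hausdorff, so the resulting path between these points contains an arc with the same endpoints. The interior of this arc is the required curve. ∎

## 5. The curve snakes

### Proof of Theorem 1(c)

Consider any continuous path of localized states that satisfies (b). We know that $\alpha<\mu_M\le\beta^*$. By Lemma 4, every limit point of $\mu(t)$ as $t\to+\infty$ is positive and at least $\alpha$.

Suppose $\mu(t)>\mu_1>\alpha$ for all $t\ge t_0$. Choose a standing front $h$, in some direction $\nu$, at a parameter $\mu_0<\mu_1$. For small $\delta\le\frac14$, the function $\bar u=h(\nu\cdot x-s)+\delta$ is a supersolution at $\mu_1$. For large $s$ it lies above $u_{t_0}$. By Lemma 2(i), it lies above all later $u_t$. But $\bar u<\frac12$ at some site, contradicting (b). Hence $\liminf\mu(t)=\alpha$, and in particular $\alpha>0$.

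Suppose next that $\mu(t)<\mu_2<\beta^*$ for all $t\ge t_0$. Choose a finitely supported bump $\underline u$ at $\mu_2$, translated so that $u_{t_0}\not\ge\underline u$. Since $\max\underline u<U_+(\mu_2)\le U_+(\mu(t))$, property (b) gives $u_t\ge\underline u$ for large $t$. This contradicts Lemma 2(ii). Therefore
$$\beta^*\le\limsup\mu(t)\le\beta\le\beta^*.$$
This proves (c). Since Proposition 11 supplies such a path, it also proves that $\beta=\beta^*$. ∎

### Proof of Theorem 1(d)

Given $\mu_1$ and $\mu_2$, choose $\nu,h,\mu_0,\delta,\underline u$ as above, with $\delta<\max\underline u$. Let $R_0$ exceed the diameter of the support of $\underline u$. Let $L$ be given by Lemma 8 with $\gamma=\min\{\frac12,\,U_+(\mu_2)-\max\underline u\}$. Put
$$\rho(t)=\max\{\nu\cdot x:u_t(x)\ge\tfrac12\},$$
and choose $t_0\ge0$ such that $\rho(t)\ge L$ for $t\ge t_0$. Lemma 8 gives

$$u_t<\delta\quad\text{on }\{\nu\cdot x>\rho(t)+L\}. \tag{9}$$

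Let $t_0\le t_1<t_2$. We claim that $\rho(t_2)\le\rho(t_1)+C$, with $C$ independent of $t_1$ and $t_2$, in each of the following two cases.

*Case 1: $\mu>\mu_1$ on $[t_1,t_2]$.* Choose $s_1$ with $h(-s_1)+\delta\ge U_+(\mu_0)$ and $h(s_1)<\frac14$. By (9), the inequality
$$u_t(x)\le h(\nu\cdot x-\rho(t_1)-L-s_1)+\delta$$
holds at $t=t_1$. By Lemma 2(i), it holds at $t_2$. So $\rho(t_2)\le\rho(t_1)+L+2s_1$.

*Case 2: $\mu<\mu_2$ on $[t_1,t_2]$.* By Lemma 8, $u_{t_2}$ lies above a translate of $\underline u$ supported in $\{\nu\cdot x\ge\rho(t_2)-L-R_0\}$. By Lemma 2(ii), so does $u_{t_1}$. Then (9) gives $\rho(t_2)\le\rho(t_1)+2L+R_0$.

If the parameter traverses $[\mu_1,\mu_2]$ exactly $k$ times during $[t_0,t]$, this interval splits into $k+1$ intervals of the two types. So $\rho(t)\le\rho(t_0)+(k+1)C$. Lemma 6 gives $\rho(t)\ge\kappa R(t)-C$, and $R(t)\to\infty$ by (b). This proves (d) and completes the proof of Theorem 1. ∎

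### Proof of Theorem 2(a)–(c)

Part (a) follows from $\mu_M\in P_\nu$ and Lemma 3.

For (b), write $P$ for the pinning set. Lemma 3 gives $(\alpha,\beta)\subset P$. Conversely, let $h$ be a standing front at $\mu'$, and let $0<\mu<\mu'$. The function $u(x)=h(|x|-l)$ solves (1) at $\mu'$ except at the sites with $|x|<1$. At those sites the error tends to zero as $l\to\infty$, while $u\to U_+(\mu')$. So $u$ is a bump at $\mu$ for large $l$. Hence $\sup P\le\beta$, and Proposition 5 gives $\beta>\mu_M$.

For (c), the indicator function of a single site is a bump at $\mu=1-d|\mathcal N|$, so $\beta\to1$. Next fix $\mu\in(0,\mu_M)$. The function equal to $U_+(\mu)$ for $s<0$ and to $U_-(\mu)/2$ for $s\ge0$ is a supersolution when $d$ is small. Lemma 3 then gives $\alpha\le\mu$. ∎

## 6. Unpinned directions at strong coupling

The front equation has small divisors. We handle them by an a priori estimate and the continuity method. Dividing by the derivative of the solution goes back to Moser [16]. That frequencies of constant type allow one to avoid a Nash–Moser iteration was observed by Herman [9] for twist maps.

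### 6.1 Regularization

In §§6.1–6.3 we write $f=f(\cdot,\mu_M)$ and $U=U_+(\mu_M)$, and $\|\cdot\|$ denotes the $L^2(\mathbb R)$ norm. Put $\varepsilon=d^{-1/2}$. Let $\omega_e$ be the positive multiple of $\nu\cdot e$ normalized by $\sum_e\omega_e^2=2$, and write $y_e(s)=y(s+\varepsilon\omega_e)$.

After rescaling $s$, the equation in (2) becomes $A_0h+f(h)=0$, where
$$A_0h=\varepsilon^{-2}\sum_e(h_e-h)=k_\varepsilon*h''.$$
By (4), $k_\varepsilon$ is an even probability density supported in an interval of length $O(\varepsilon)$. For $0<\eta\le1$, set
$$A_\eta=\eta\,\partial_s^2+(1-\eta)A_0.$$

Let $h_*$ be the unique solution of $h_*''+f(h_*)=0$ with $h_*(-\infty)=U$, $h_*(+\infty)=0$ and $h_*(0)=U/2$. It satisfies $h_*'<0$ and converges exponentially, with all derivatives.

Fix $\ell,m,\gamma>0$ such that $\|h-h_*\|_{H^3}\le\gamma$ implies

$$f'(h)\le-m\ \text{ for }|s|\ge\ell,\qquad h'<0\ \text{ for }|s|\le\ell. \tag{10}$$

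Call $h$ an *$\eta$-front* if
$$A_\eta h+f(h)=0,\qquad h(0)=U/2,\qquad\|h-h_*\|_{H^3}\le\gamma.$$
Because $\eta>0$, the difference $h-h_*$ then lies in every $H^j$.

Put $p=-h'$, $V=f'(h)$ and $\mathcal L=A_\eta+V$, so that $\mathcal Lp=0$. By (10), $p$ has no negative minimum. Since $\eta p''\le C_\varepsilon p$, the strong maximum principle gives $p>0$.

For $y\in H^2$ and $z=y/p$ we have

$$-\langle\mathcal Ly,y\rangle\ \ge\ \eta\int p^2(z')^2+\frac{1-\eta}{2\varepsilon^2}\sum_e\int p\,p_e\,(z_e-z)^2. \tag{11}$$

For compactly supported $y$ this is an equality. It follows from $Vp=-A_\eta p$, integration by parts, and the identity
$$(p_ez_e-pz)^2-(p_e-p)(p_ez_e^2-pz^2)=pp_e(z_e-z)^2.$$
The general case follows by approximation and Fatou's lemma. In particular, $\ker\mathcal L=\mathbb Rp$.

### 6.2 The a priori estimate

**Proposition 12.** There is $\varepsilon_0>0$ such that, for all $\varepsilon\le\varepsilon_0$ and $\eta\in(0,1]$, every $\eta$-front satisfies $\|h-h_*\|_{H^3}\le\gamma/2$.

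*Proof.* Take any sequence of $\eta$-fronts with $\varepsilon\to0$ and arbitrary values of $\eta$. We suppress the index, and show that $v=h-h_*$ tends to zero in $H^3$. All constants below are uniform along the sequence.

The sequence $v$ is bounded in $H^3$, hence precompact in $C^2_{\rm loc}$. Every limit of $h$ solves $h''+f(h)=0$, with the same limits at $\pm\infty$ and the same normalization as $h_*$. So $v\to0$ in $C^2_{\rm loc}$. Consequently, on each compact interval, $p$ is eventually bounded below by a positive constant.

*Step 1: an energy bound with one extra derivative.* Differentiating $\mathcal Lp=0$ three times gives
$$-\mathcal Lp'''=3V'p''+3V''p'+V'''p=-4f''(h)\,pp''+Q,$$
where $Q=6f'''(h)p^2p'-3f''(h)(p')^2-f''''(h)p^4$. Integrating by parts,
$$-\langle\mathcal Lp''',p'''\rangle=\int\Big(2\,(f''(h)p)'\,(p'')^2-Q'p''\Big)\le C.$$
The bound holds because $p$ is bounded in $H^2\subset W^{1,\infty}$ and $|Q'|\le C(|p|+|p'|+|p''|)$.

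Put $z=p'''/p$, and apply (11). Use its first term if $\eta\ge\frac12$, and its second term otherwise. For every compact interval $I$ and every $e$ we obtain

$$\|z_e-z\|_{L^2(I)}\le C_I\,\varepsilon. \tag{12}$$

*Step 2: small divisors and local compactness.* Define
$$W(s)=\frac{p''(s)}{p(s)}+\int_0^s\frac{p'p''}{p^2}.$$
Then $W'=z$, and $W$ is bounded in $L^2_{\rm loc}$. Let $a=\varepsilon\omega_{e'}$, so that $\vartheta a=\varepsilon\omega_{e''}$, and put $\overline W(s)=a^{-1}\int_s^{s+a}W$. Since $\overline W''=(z(\cdot+a)-z)/a$, estimate (12) bounds $\overline W$ in $H^2_{\rm loc}$.

On an interval $J=[s_0,s_0+a]$, put
$$Y(s)=W(s)-\overline W(s_0)-\overline W'(s_0)\,(s-s_0-a/2).$$
This function has mean zero and takes equal values at the endpoints. Extend it with period $a$. Bad approximability gives $|j|\,|e^{2\pi ij\vartheta}-1|\ge c>0$ for all integers $j\ne0$. By Parseval's identity,
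$$\|Y\|_{L^2(J)}\le Ca\,\|Y'(\cdot+\vartheta a)-Y'\|_{L^2(J)}.$$

For $s\in J$, the difference $Y'(s+\vartheta a)-Y'(s)$ equals $z(s+\vartheta a)-z(s)$ if $s+\vartheta a\in J$. Otherwise $s'=s+\vartheta a-a$ lies in $J$, and the difference equals
$$[z(s+\vartheta a)-z(s)]-[z(s'+a)-z(s')].$$
Therefore
$$\|Y\|_{L^2(J)}\le Ca\big(\|z_{e'}-z\|_{L^2(J)}+\|z_{e''}-z\|_{L^2(J)}\big).$$

On $J$ we also have $|W-\overline W-Y|\le2a\sup_J|\overline W'|$. Cover $I$ by consecutive intervals $J$, sum the squares, and use (12). This gives $\|W-\overline W\|_{L^2(I)}\le C_I\varepsilon$. Hence $W$ is precompact in $L^2_{\rm loc}$.

The integral term in $W$ is bounded in $H^1_{\rm loc}$, and $p$ converges locally uniformly. So $p''$ is precompact in $L^2_{\rm loc}$. We conclude that $v\to0$ in $H^3_{\rm loc}$.

*Step 3: the tails.* We have $A_\eta v+\widetilde Vv=g$, where
$$\widetilde V=\int_0^1f'(h_*+\tau v)\,d\tau,\qquad g=(1-\eta)(h_*''-k_\varepsilon*h_*'').$$
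Here $g\to0$ in $H^3$, and $\widetilde V\le-m$ for $|s|\ge\ell$ by (10).

For $0\le j\le3$, differentiate $j$ times and pair with $v^{(j)}$. Since $A_\eta\le0$,
$$m\|v^{(j)}\|^2\le C\|v^{(j)}\|_{L^2(-\ell,\ell)}^2+\big(\|g\|_{H^3}+\|[\partial^j,\widetilde V]v\|\big)\|v^{(j)}\|.$$
The commutator vanishes for $j=0$. For $j\ge1$ its norm is at most $C\|v\|_{H^{j-1}}$, because $\widetilde V'$ and $\widetilde V''$ are bounded in $L^\infty$ and $\widetilde V'''$ is bounded in $L^2$. Step 2 and induction on $j$ give $v\to0$ in $H^3$. ∎

### 6.3 Proof of Theorem 3

Fix $\varepsilon\le\varepsilon_0$. The set of $\eta\in(0,1]$ that admit an $\eta$-front contains $1$. It is closed in $(0,1]$ by weak compactness.

To see that it is open, consider the map
$$(v,c)\mapsto\big(A_\eta h+ch'+f(h),\ v(0)\big),\qquad h=h_*+v,$$
from $H^3\times\mathbb R$ to $H^1\times\mathbb R$. At an $\eta$-front, the operator $\mathcal L:H^3\to H^1$ is a compact perturbation of the invertible operator $A_\eta+\min(V,-m)$. So it is Fredholm of index zero. Its kernel is $\mathbb Rp$, and by symmetry its range is $p^\perp$. Since $h'=-p\notin p^\perp$ and $p(0)\ne0$, the derivative of the map is invertible.

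The implicit function theorem gives zeros $(v,c)$ for nearby $\eta$. Multiply their equation by $h'$ and integrate. Since $\int h'A_\eta h=0$ and $\int_0^Uf=0$, we get $c=0$. By Proposition 12 and continuity, these zeros satisfy $\|v\|_{H^3}<\gamma$, so they are $\eta$-fronts.

Hence $\eta$-fronts exist for all $\eta\in(0,1]$. Let $\eta\to0$, and take a weak $H^3$ limit of $h-h_*$. This gives a $C^2$ standing front at $\mu_M$.

It remains to exclude other parameters. Suppose $h_1$ and $h_2$ are standing fronts in direction $\nu$ at parameters $\mu_1<\mu_2$, and that one of them is continuous, hence uniformly continuous. Then
$$M(t)=\sup_s\,\big(h_2(s+t)-h_1(s)\big)$$
is continuous, with $M(+\infty)=0$ and $M(-\infty)=U_+(\mu_2)$. Choose $t$ such that $M(t)=\delta$, where $\delta>0$ is small enough for (3). Along a suitable maximizing sequence, $h_1$ converges to some $y$. Subtracting the two equations along this sequence gives $f(y+\delta,\mu_2)\ge f(y,\mu_1)$, contradicting (3). Thus $P_\nu=\{\mu_M\}$. ∎

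### 6.4 Proof of Theorem 2(d)

Fix a badly approximable $\nu$, take $d\ge d_0(\nu)$, and let $h$ be the front from Theorem 3. A localized state with $\mu\ge\mu_M$ is a bump at $\mu_M$. Since $\beta\ge\mu_M$, it suffices to show that no such bump $u$ exists.

Suppose one does. Choose $\theta\in(0,U_-(\mu_M))$ such that $f=f(\cdot,\mu_M)$ is strictly decreasing on $[0,\theta]$. The set $D=\{u\ge\theta\}$ is finite and nonempty, and $\max u<U_+(\mu_M)$. By continuity of $h$, there is a $t$ such that
$$w(x)=h(\nu\cdot x-t)-u(x)$$
has minimum zero on $D$. This function satisfies $d\Delta w\le f(u)-f(u+w)$.

If $w$ were negative somewhere, it would attain a negative minimum outside $D$. At that site $0\le u+w<u<\theta$, so $\Delta w<0$, which is impossible. Hence $w\ge0$.

At a zero of $w$, the same inequality forces $w$ to vanish at every neighbour. So $w\equiv0$, which contradicts the decay of $u$. ∎

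**Remark.** If $u$ is a nonzero decaying complex solution of $d\Delta u-\mu u+2|u|^2u-|u|^4u=0$, then $|u|$ is a bump. So for $n\ge2$ and large $d$, the cubic–quintic discrete nonlinear Schrödinger equation has a soliton with frequency $\mu>0$ if and only if $\mu<3/4$. For $n=1$, the threshold exceeds $3/4$ at every coupling.
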